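\documentclass[11pt]{amsart}

\usepackage[text={420pt,650pt},centering]{geometry}
\usepackage{amssymb,mathtools,stmaryrd,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\hyp}{{\mathrm{hyp}}}
\newcommand{\sn}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The kinetic Poincar\'e inequality and the Kramers equation]{Elementary methods for the kinetic Poincar\'e inequality and the Kramers equation}
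\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the basic results of Albritton, Armstrong, Mourrat and Novack on the space $H^1_\hyp$. Their Poincar\'e inequality is obtained, on every bounded Lipschitz domain, by integrating along a family of cubic curves. The argument uses neither the Bogovskii operator, nor the Lions--Ne\v{c}as inequality, nor approximation up to the boundary. Well-posedness of the Kramers equation then follows from one a priori estimate, applied to the operator and to its adjoint. We also derive their H\"ormander inequality, with the endpoint Sobolev exponent $1/3$, from a single multiplier.
\end{abstract}


\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and informal summary of the argument}

This paper concerns the Kramers equation
\begin{equation}
\label{e.kramers}
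-\Delta_v f+v\cdot\nabla_v f+v\cdot\nabla_x f+\bb\cdot\nabla_v f=f^*
\quad\text{in } \T^d\times\Rd .
\end{equation}
Albritton, Armstrong, Mourrat and Novack~\cite{AAMN} showed that it is well posed in an energy space $H^1_\hyp$, in which $\nabla_vf$ is measured in $L^2_xL^2_v$ and $v\cdot\nabla_xf$ in $L^2_xH^{-1}_v$. Their theory rests on a Poincar\'e inequality: on the torus or on a bounded domain~$U$, these two quantities control the distance in $L^2$ from $f$ to the constants. Our aim is to prove these results from first principles.

\smallskip

The proof of the Poincar\'e inequality in~\cite{AAMN} has three parts. Smooth functions are first shown to be dense up to the boundary. Velocity moments then bound $\nabla\rho$ in $H^{-1}(U)$, where $\rho$ is the velocity average of $f$. Finally one invokes the Lions--Ne\v{c}as inequality $\inf_c\|\rho-c\|_{L^2(U)}\le C\|\nabla\rho\|_{H^{-1}(U)}$. This last part carries the difficulty. It is deduced from Bogovskii's theorem on the divergence equation, whose usual proof combines a decomposition of the domain with the Calder\'on--Zygmund theorem. The recent treatment of bounded domains by Valentini~\cite{V} takes the same route, and the versions with a confining potential also go through a divergence equation~\cite{CLW,BLW}.

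\smallskip

We replace all three parts by a variant of the textbook proof of the classical Poincar\'e inequality. That proof joins a point $x$ to a point $y$ by a segment and averages over $y$ in a ball, as in Sobolev's integral representation~\cite[Section~1.1]{M}. Segments do not suffice here. For fixed $x$, the velocity $y-x$ is determined by the position $x+t(y-x)$, so there is no room to integrate by parts in $v$, as the $H^{-1}_v$ norm requires. We therefore bend the segment with a second parameter $w$ and use
\begin{equation}
\label{e.curves}
X_s:=x+s^2(y-x)+s^3w,\qquad V_s:=y-x+\tfrac32 sw,\qquad s\in[0,1].
\end{equation}
Since $\partial_sX_s=2sV_s$, differentiating along the curve produces $2s\,v\cdot\nabla_xf$. The operator $\nabla_w-s\nabla_y$ does not move $X_s$ and acts as $\frac s2\nabla_v$. The two factors of $s$ cancel, and the velocity derivative hidden in $v\cdot\nabla_xf$ can be moved onto a fixed bump function of $(y,w)$. No singular kernel appears.

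\smallskip

The closest earlier work is the method of kinetic trajectories, introduced by Guerand and Mouhot~\cite{GM} and developed by Niebel and Zacher~\cite{NZ}, by Anceschi, Dietert, Guerand, Loher, Mouhot and Rebucci~\cite{ADGLMR}, and by Dietert, Mouhot, Niebel and Zacher~\cite{DMNZ}. The idea of averaging over curved trajectories and transferring $\nabla_v$ to their parameters is theirs. Their Poincar\'e inequalities apply even to subsolutions, but they are interior estimates, with a larger cylinder on the right side than on the left. Their curves also have a prescribed initial velocity, and this leads to pairs of controls made of fractional powers or logarithmic oscillations.

Our observation is that \emph{the velocity can be left free at both ends}, because the Gaussian Poincar\'e inequality already compares $f$ with $\rho$. The polynomials~\eqref{e.curves} then suffice. They define a volume-preserving map $(x,y)\mapsto(X_s,V_s)$, so there is no Jacobian to estimate. Moreover $X_s$ stays in the triangle with vertices $x$, $y$ and $y+w$, so the estimate holds up to the boundary.

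\subsection{Statements of the main results}

Let $\gamma$ be the standard Gaussian measure on $\Rd$. We write $L^2_\gamma$ and $H^1_\gamma$ for the associated Lebesgue and Sobolev spaces, and $H^{-1}_\gamma$ for the dual of $H^1_\gamma$. Let $U$ be an open subset of $\Rd$ or the torus $\T^d=\Rd/\Z^d$. The norms of
\[
L^2(U;L^2_\gamma),\qquad L^2(U;H^1_\gamma),\qquad L^2(U;H^{-1}_\gamma)
\]
are abbreviated $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_{-1}$. The pairing $\langle\cdot,\cdot\rangle$ between the last two spaces extends the scalar product of the first. With $Tf:=v\cdot\nabla_xf$, we set
\[
H^1_\hyp(U):=\left\{f\in L^2(U;H^1_\gamma)\ :\ Tf\in L^2(U;H^{-1}_\gamma)\right\}.
\]
This is a Hilbert space, whose norm and seminorm are
\[
\|f\|_{H^1_\hyp(U)}:=\left(\|f\|_1^2+\|Tf\|_{-1}^2\right)^{1/2},
\qquad
\sn f:=\|\nabla_vf\|+\|Tf\|_{-1}.
\]
A \emph{weak solution} of~\eqref{e.kramers} is a function $f\in H^1_\hyp(\T^d)$ for which the equation holds in $L^2(\T^d;H^{-1}_\gamma)$. Given a Lipschitz potential $W(x)$, we write $dm:=e^{-W}dx\,d\gamma$ and $\langle f^*,h\rangle_m:=\langle f^*,e^{-W}h\rangle$. The first result is \cite[Theorem~1.2]{AAMN}.

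\begin{theorem}[Well-posedness]
\label{t.kramers}
Let $W\in C^{0,1}(\T^d)$ and $\bb=-\nabla W$. For every $f^*\in L^2(\T^d;H^{-1}_\gamma)$ with $\langle f^*,1\rangle_m=0$, equation~\eqref{e.kramers} has exactly one weak solution $f$ with $\int f\,dm=0$. For a constant $C(\|\bb\|_{L^\infty},d)<\infty$, this solution satisfies
\[
\|f\|_{H^1_\hyp(\T^d)}\le C\|f^*\|_{-1}.
\]
\end{theorem}

Existence is proved in~\cite{AAMN} in two ways: by convex duality, and by solving penalized problems with Lions' representation theorem and removing the penalization. We use the standard closed range argument instead, which needs no auxiliary problem. An inf-sup argument of the same family was applied to a kinetic Fokker--Planck equation by Brunken and Smetana~\cite{BS}.

\smallskip

By a domain we mean a connected open set. If $U$ is a bounded Lipschitz domain with outer normal $\n_U$, then $H^1_{\hyp,0}(U)$ denotes the closure in $H^1_\hyp(U)$ of the functions in $C^\infty_c(\overline U\times\Rd)$ that vanish on $\{(x,v)\in\partial U\times\Rd: v\cdot\n_U(x)<0\}$. We put $(f)_U:=|U|^{-1}\int f\,dx\,d\gamma$. The next result is \cite[Theorem~1.3]{AAMN}, where it is stated for $C^1$ domains.

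\begin{theorem}[Poincar\'e inequality]
\label{t.poincare}
Let $U$ be $\T^d$ or a bounded Lipschitz domain in~$\Rd$. There is $C(U,d)<\infty$ such that
\begin{equation}
\label{e.poincare}
\|f-(f)_U\|\le C\sn f\qquad\text{for all } f\in H^1_\hyp(U).
\end{equation}
If $U$ is a bounded Lipschitz domain, then also
\begin{equation}
\label{e.poincare.zero}
\|f\|\le C\sn f\qquad\text{for all } f\in H^1_{\hyp,0}(U).
\end{equation}
\end{theorem}

The mean of $f$ with respect to $m$ differs from $(f)_U$ by at most $C(U,W)\|f-(f)_U\|$. It can therefore replace $(f)_U$ in~\eqref{e.poincare}, with a constant that also depends on $W$.

\smallskip

The last result is independent of the other two. Let $|D_x|^{1/3}$ be the Fourier multiplier in $x$ with symbol $|k|^{1/3}$.

\begin{theorem}[H\"ormander inequality]
\label{t.hormander}
Let $U$ be $\T^d$ or $\Rd$. There is a universal constant $C<\infty$ such that
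\[
\big\||D_x|^{1/3}f\big\|\le C\|f\|_{H^1_\hyp(U)}\qquad\text{for all } f\in H^1_\hyp(U).
\]
\end{theorem}

By Plancherel's theorem, this bounds $f$ in $H^\alpha(U;L^2_\gamma)$ for every $\alpha\in[0,\frac13]$. Since $|e^{it}-1|\le2|t|^{1/3}$, it also bounds the Besov seminorm $\sup_{z\ne0}|z|^{-1/3}\|f(\cdot+z,\cdot)-f\|$. It thus contains both assertions of \cite[Theorem~1.4]{AAMN}, together with the Sobolev endpoint $\alpha=\frac13$. Without the Gaussian weight, the endpoint goes back to Bouchut~\cite{B}; see also Niebel~\cite{N}. Reducing such estimates to one-dimensional uncertainty inequalities is a known approach, see Auscher~\cite{A} and the references there. The smoothed sign function that we use as a multiplier is familiar from resolvent estimates for shear flows, as in~\cite{CG}.

\subsection{Outline of the paper}
Section~\ref{s.basics} lists the standard facts that we use. Theorems~\ref{t.poincare} and~\ref{t.hormander} are proved in Section~\ref{s.functional}, and Theorem~\ref{t.kramers} in Section~\ref{s.kramers}. We do not revisit the applications to interior regularity and long-time behavior given in~\cite{AAMN}.

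\section{Function space preliminaries}
\label{s.basics}

Throughout, $\rho(x):=\int_\Rd f(x,v)\,d\gamma(v)$, which we also view as a function of $(x,v)$. The Gaussian Poincar\'e inequality, applied for each $x$, gives
\begin{equation}
\label{e.gauss}
\|f-\rho\|\le\|\nabla_vf\|.
\end{equation}
For $u,h\in H^1_\gamma$ we have
\begin{equation}
\label{e.ibp}
\int_\Rd v_i\,uh\,d\gamma=\int_\Rd\partial_{v_i}(uh)\,d\gamma
\qquad\text{and}\qquad
\|v_iu\|_{L^2_\gamma}\le2\|u\|_{H^1_\gamma}.
\end{equation}
Indeed, on the dense subspace $C^\infty_c(\Rd)$, the identity is an integration by parts, and the bound follows by taking $h=v_iu$ and using Young's inequality. In particular, the adjoint of $\nabla_v$ is $\nabla_v^*\g:=v\cdot\g-\nabla_v\cdot\g$.

\smallskip

Let $f\in H^1_\hyp(U)$, let $g_0\in L^2(U;H^1_\gamma)$ be the Riesz representative of $Tf$, and put $\g:=\nabla_vg_0$. Then, in the sense of distributions,
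\begin{equation}
\label{e.riesz}
Tf=g_0+v\cdot\g-\nabla_v\cdot\g,
\qquad\text{with}\quad
\|g_0\|^2+\|\g\|^2=\|Tf\|_{-1}^2 .
\end{equation}

\smallskip

When $U$ is $\T^d$ or $\Rd$, we write $\hat f_k\in H^1_\gamma$ for the Fourier transform of $f$ in $x$, where $k\in2\pi\Z^d$ or $k\in\Rd$. The transform of $Tf$ is $i(k\cdot v)\hat f_k$, and Plancherel's theorem holds in each of the three norms. On the torus, the Fourier series of $f$ therefore converges in $H^1_\hyp(\T^d)$. Approximating finitely many coefficients in $H^1_\gamma$ and using~\eqref{e.ibp}, we see that
\begin{equation}
\label{e.dense}
C^\infty_c(\T^d\times\Rd)\text{ is dense in }H^1_\hyp(\T^d).
\end{equation}
This is used only in Section~\ref{s.kramers}.

\section{Functional inequalities}
\label{s.functional}

\subsection{The Poincar\'e inequality}

We first control the oscillation of $\rho$ on any part of $U$ from which a fixed ball is visible.

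\begin{lemma}
\label{l.local}
Let $U\subseteq\Rd$ be bounded and open. Let $D\subseteq U$ be open, and let $B\subseteq U$ be an open ball such that every segment from a point of $D$ to a point of $B$ lies in $U$. There is $C(U,B,d)<\infty$ such that, for every $f\in H^1_\hyp(U)$, some $c\in\R$ satisfies
\[
\|\rho-c\|_{L^2(D)}\le C\sn f .
\]
\end{lemma}

\begin{proof}
Let $O:=\{(y,w): y\in B,\ y+w\in B\}$ and fix a probability density $\theta\in C^\infty_c(O)$. For $x\in D$, $(y,w)\in O$ and $s\in[0,1]$, let $\Gamma_s:=(X_s,V_s)$ be given by~\eqref{e.curves}. Since $y+sw\in B$, we have
\[
X_s=(1-s^2)x+s^2(y+sw)\in U
\qquad\text{and}\qquad
|V_s|\le3\diam U .
\]
For a function $g$ on $U\times\Rd$, define
\[
A_sg(x):=\int_O g(\Gamma_s)\,\theta(y,w)\,dy\,dw .
\]

\emph{Step 1.} We bound $A_s$ uniformly in $s$. For fixed $s$ and $w$, the affine map $(x,y)\mapsto\Gamma_s$ has linear part
\[
\begin{pmatrix}(1-s^2)I&s^2I\\-I&I\end{pmatrix},
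\]
whose determinant is $1$. As the Gaussian density is bounded below on $\{|v|\le3\diam U\}$, it follows that
\begin{equation}
\label{e.volume}
\int_{D\times O}|g(\Gamma_s)|^2\,dx\,dy\,dw\le C\|g\|^2,
\qquad\text{and hence}\qquad
\|A_sg\|_{L^2(D)}\le C\|g\| .
\end{equation}
The map $s\mapsto A_sg$ is continuous from $[0,1]$ to $L^2(D)$ when $g\in C_c(U\times\Rd)$. By~\eqref{e.volume}, the same is true for every $g\in L^2(U;L^2_\gamma)$.

\smallskip

\emph{Step 2.} We show that
\begin{equation}
\label{e.increment}
\|A_1f-A_0f\|_{L^2(D)}\le C\sn f .
\end{equation}
The chain rule gives
\begin{equation}
\label{e.chain}
\begin{aligned}
\partial_s\big[g(\Gamma_s)\big]&=2s\,(Tg)(\Gamma_s)+\tfrac32\,w\cdot(\nabla_vg)(\Gamma_s),\\
(\nabla_w-s\nabla_y)\big[g(\Gamma_s)\big]&=\tfrac s2\,(\nabla_vg)(\Gamma_s).
\end{aligned}
\end{equation}
These identities hold on $(0,1)\times D\times O$ for every distribution $g$ on $U\times\Rd$, because $(s,x,y,w)\mapsto(s,X_s,V_s,w)$ is a smooth diffeomorphism of $\R^{1+3d}$. We apply the first one to $f$, insert~\eqref{e.riesz}, and apply the second one to the components of $\g$. The result is
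\[
\partial_s\big[f(\Gamma_s)\big]
=\Big(2s\,(g_0+v\cdot\g)+\tfrac32\,w\cdot\nabla_vf\Big)(\Gamma_s)
-4\,(\nabla_w-s\nabla_y)\cdot\big[\g(\Gamma_s)\big].
\]
Testing against $\theta$ in the variables $(y,w)$, we find that, as distributions on $(0,1)\times D$,
\begin{align*}
\partial_sA_sf
&=\int_O\theta\,\Big(2s\,(g_0+v\cdot\g)+\tfrac32\,w\cdot\nabla_vf\Big)(\Gamma_s)\,dy\,dw\\
&\qquad+4\int_O(\nabla_w\theta-s\nabla_y\theta)\cdot\g(\Gamma_s)\,dy\,dw .
\end{align*}
The factors $\theta$, $\nabla\theta$, $w$ and $V_s$ are bounded. By the Cauchy--Schwarz inequality and~\eqref{e.volume}, the right side has $L^2(D)$ norm at most $C(\|g_0\|+\|\g\|+\|\nabla_vf\|)\le C\sn f$ for each $s$. Integrating in $s$, and using the continuity from Step~1, we obtain~\eqref{e.increment}.

\smallskip

\emph{Step 3.} We identify the endpoints. Since $X_0=x$, we have $A_0\rho=\rho$. Since $X_1=y+w$ does not depend on $x$, the function $A_1\rho$ is a constant $c$. Thus
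\[
\rho-c=(A_0-A_1)f-(A_0-A_1)(f-\rho)\quad\text{in } D .
\]
The first term is bounded by~\eqref{e.increment}, and the second by~\eqref{e.volume} and~\eqref{e.gauss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.poincare}]
The case of the torus follows from that of the cube $(0,1)^d$ by restriction. We therefore let $U$ be a bounded Lipschitz domain.

\smallskip

\emph{Step 1.} We check that, for every $z\in\overline U$, Lemma~\ref{l.local} applies to $D=U\cap B_r(z)$ for some $r>0$. If $z\in U$, take $B=D=B_r(z)\subseteq U$. If $z\in\partial U$, choose orthonormal coordinates centered at $z$ in which
\[
U\cap B_{2\ell}(0)=\{x=(x',x_d)\in B_{2\ell}(0): x_d>\Psi(x')\},
\]
where $\ell>0$ and $\Psi$ is $M$-Lipschitz. Take $r:=\ell/(2M+2)$ and $B:=B_r(\ell e_d)$. For $x\in D$ and $y\in B$, we have $y_d-x_d>\ell-2r=2Mr\ge M|y'-x'|$. The height above the graph of $\Psi$ thus increases along the segment from $x$ to $y$. This segment lies in $B_{2\ell}(0)$, and hence in $U$.

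\smallskip

\emph{Step 2.} We prove~\eqref{e.poincare}. Since $\overline U$ is compact, finitely many of the sets from Step~1, say $D_1,\dots,D_N$, cover $U$. Let $c_1,\dots,c_N$ be the constants given by Lemma~\ref{l.local}. Then
\[
|D_i\cap D_j|^{1/2}\,|c_i-c_j|\le\|\rho-c_i\|_{L^2(D_i)}+\|\rho-c_j\|_{L^2(D_j)}\le C\sn f .
\]
As $U$ is connected, any two of the open sets $D_i$ are linked by a chain of overlapping ones, so $|c_i-c_1|\le C\sn f$ for all $i$. With~\eqref{e.gauss}, this gives $\|f-(f)_U\|\le\|f-c_1\|\le C\sn f$.

\smallskip

\emph{Step 3.} We prove~\eqref{e.poincare.zero}, using the weight $x_1$ as in the classical proof of Friedrichs' inequality. By the definition of $H^1_{\hyp,0}(U)$, we may assume that $f\in C^\infty_c(\overline U\times\Rd)$ vanishes at the boundary points where $v\cdot\n_U<0$. After a translation, $x_1>0$ on $U$. Fix a nonnegative $\eta\in C^\infty_c(\{v_1<0\})$ with $\int|v_1|\eta\,d\gamma=1$. By the divergence theorem,
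\[
0\le\int_{U\times\Rd}T(x_1\eta f^2)\,dx\,d\gamma
=2\langle Tf,x_1\eta f\rangle-\int_{U\times\Rd}|v_1|\,\eta f^2\,dx\,d\gamma .
\]
Combining this with $\rho^2\le2f^2+2(f-\rho)^2$, we get
\[
\|\rho\|^2=\int_{U\times\Rd}|v_1|\,\eta\,\rho^2\,dx\,d\gamma
\le C\|Tf\|_{-1}\|f\|_1+C\|f-\rho\|^2 .
\]
By~\eqref{e.gauss}, it follows that $\|f\|^2\le C\sn f\,(\|f\|+\sn f)$, which implies~\eqref{e.poincare.zero}.
\end{proof}

\begin{remark}[The time-dependent inequality]
The same curves prove~\eqref{e.poincare} on a bounded Lipschitz domain of $\R\times\Rd$, with $T$ replaced by $\partial_t+v\cdot\nabla_x$. This contains \cite[Proposition~6.2(1)]{AAMN}. In Step~1 above, replace $B$ by a smaller ball whose closure misses the time slice through $z$, and then reduce $r$. The difference $a:=\tau-t$ is now bounded away from zero for $(t,x)\in D$ and $(\tau,y)\in B$. In Lemma~\ref{l.local}, take
\[
O:=\{(\tau,y,w):(\tau,y)\in B,\ (\tau,y+w)\in B\},
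\qquad
\Gamma_s:=(t+s^2a,\,X_s,\,V_s/a).
\]
For fixed $s$, $a$ and $w$, the map $(t,x,y)\mapsto\Gamma_s$ has determinant $a^{-d}$, so~\eqref{e.volume} still holds. The identities~\eqref{e.chain} hold with $aT$ in place of $T$ and $a^{-1}\nabla_v$ in place of $\nabla_v$. The factors $a^{\pm1}$ are bounded and independent of $(y,w)$, so the rest of the proof is unchanged.
\end{remark}

\subsection{The H\"ormander inequality}

\begin{proof}[Proof of Theorem~\ref{t.hormander}]
By Plancherel's theorem, it is enough to show that, for every $k\in\Rd$ and every complex-valued $u\in H^1_\gamma$,
\begin{equation}
\label{e.mode}
|k|^{1/3}\|u\|_{L^2_\gamma}\le3(p+q),
\qquad\text{where}\quad p:=\|u\|_{H^1_\gamma},\quad q:=\|(k\cdot v)u\|_{H^{-1}_\gamma}.
\end{equation}
This is clear if $|k|\le1$. Otherwise we rotate so that $k=\lambda^3e_1$ with $\lambda>1$, and we set $\chi(v):=\tanh(\lambda v_1)$. Since $\partial_{v_1}\chi=\lambda(1-\chi^2)$ and $\lambda v_1\chi\ge\chi^2$, we have
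\[
\lambda^2\le\lambda\,\partial_{v_1}\chi+\lambda^3v_1\chi .
\]
We multiply by $|u|^2$, integrate using~\eqref{e.ibp}, and recall that $v_1\chi\ge0$, to obtain
\begin{align*}
\lambda^2\|u\|_{L^2_\gamma}^2
&\le-\lambda\int_\Rd\chi\,\partial_{v_1}|u|^2\,d\gamma+(\lambda+\lambda^3)\int_\Rd v_1\chi|u|^2\,d\gamma\\
&\le2p\lambda\|u\|_{L^2_\gamma}+2q\|\chi u\|_{H^1_\gamma}.
\end{align*}
Put $E:=\lambda\|u\|_{L^2_\gamma}$. Then $\|\chi u\|_{H^1_\gamma}\le p+E$, so $E^2\le2(p+q)E+2pq$. This implies~\eqref{e.mode}.
\end{proof}

\section{The Kramers equation}
\label{s.kramers}

We consider together the two bounded operators
\[
L_\pm:H^1_\hyp(\T^d)\to L^2(\T^d;H^{-1}_\gamma),
\qquad
L_\pm f:=\nabla_v^*\nabla_vf\pm(Tf+\bb\cdot\nabla_vf).
\]
Both vanish on constants, and equation~\eqref{e.kramers} reads $L_+f=f^*$.

\begin{proof}[Proof of Theorem~\ref{t.kramers}]
Adding a constant to $W$ does not change the statement, so we assume that $|W|\le\sqrt d\,\|\bb\|_{L^\infty}$.

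\smallskip

\emph{Step 1.} We show that
\begin{equation}
\label{e.apriori}
\|f\|_{H^1_\hyp(\T^d)}\le C\|L_\pm f\|_{-1}
\qquad\text{for all $f\in H^1_\hyp(\T^d)$ with }\int f\,dm=0 .
\end{equation}
The vector field $(v,\bb(x))$ is divergence-free and annihilates $W(x)+\frac12|v|^2$. Hence $\int(T+\bb\cdot\nabla_v)(f^2)\,dm=0$ for $f\in C^\infty_c(\T^d\times\Rd)$, that is,
\[
\int|\nabla_vf|^2\,dm=\langle L_\pm f,f\rangle_m .
\]
By~\eqref{e.dense}, this identity holds on all of $H^1_\hyp(\T^d)$. The definition of $L_\pm$ also gives $\|Tf\|_{-1}\le\|L_\pm f\|_{-1}+C\|\nabla_vf\|$. If $\int f\,dm=0$, then Theorem~\ref{t.poincare} and these two facts yield
\[
\|f\|_{H^1_\hyp(\T^d)}^2\le C\sn f^2\le C\|L_\pm f\|_{-1}^2+C\|L_\pm f\|_{-1}\|f\|_1 .
\]
Young's inequality now gives~\eqref{e.apriori}. This proves uniqueness and the stated estimate. It also shows that $L_+$ has closed range and that the kernel of $L_-$ consists of the constants.

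\smallskip

\emph{Step 2.} We show that $f^*$ is in the range of $L_+$. Since the range is closed, it suffices to check that $\langle f^*,h\rangle_m=0$ for every $h\in L^2(\T^d;H^1_\gamma)$ that annihilates the range under $\langle\cdot,\cdot\rangle_m$. Let $\phi\in C^\infty_c(\T^d\times\Rd)$. The function $e^W\phi$ is Lipschitz with compact support, so it belongs to $H^1_\hyp(\T^d)$. Using~\eqref{e.ibp} in the last step, we compute
\begin{align*}
0=\langle L_+(e^W\phi),h\rangle_m
&=\int\big(\nabla_v\phi\cdot\nabla_vh+h\,T\phi+h\,\bb\cdot(\nabla_v\phi-v\phi)\big)\,dx\,d\gamma\\
&=\int\big(\nabla_v\phi\cdot\nabla_vh+h\,T\phi-\phi\,\bb\cdot\nabla_vh\big)\,dx\,d\gamma .
\end{align*}
Thus $Th=\nabla_v^*\nabla_vh-\bb\cdot\nabla_vh$ in the sense of distributions. The right side lies in $L^2(\T^d;H^{-1}_\gamma)$, so $h\in H^1_\hyp(\T^d)$ and $L_-h=0$. By Step~1, $h$ is constant, and therefore $\langle f^*,h\rangle_m=0$.
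\end{proof}

\begin{remark}[A shortcut on the torus]
This proof uses Theorem~\ref{t.poincare} only for $U=\T^d$, and in that case Section~\ref{s.functional} can be skipped altogether. In Fourier variables, the moment computation of~\cite{AAMN} reduces to one identity. For $k\in2\pi\Z^d\setminus\{0\}$ and $e:=k/|k|$, formula~\eqref{e.ibp} gives
\[
\hat\rho_k=\frac1{|k|}\int_\Rd(e\cdot v)\,(k\cdot v)\hat f_k\,d\gamma-\int_\Rd(e\cdot v)\,e\cdot\nabla_v\hat f_k\,d\gamma .
\]
The function $e\cdot v$ has norm $1$ in $L^2_\gamma$ and norm $\sqrt2\le|k|$ in $H^1_\gamma$. Hence
\[
|\hat\rho_k|\le\|(k\cdot v)\hat f_k\|_{H^{-1}_\gamma}+\|\nabla_v\hat f_k\|_{L^2_\gamma}.
\]
Plancherel's theorem and~\eqref{e.gauss} then give $\|f-(f)_{\T^d}\|\le2\sn f$.
\end{remark}

\end{document}
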